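\documentclass[11pt]{amsart}
\usepackage{geometry,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lm}{Lemma}[section]
\newtheorem{prop}[lm]{Proposition}
\newtheorem{teo}[lm]{Theorem}
\newtheorem{coro}[lm]{Corollary}
\theoremstyle{definition}
\newtheorem{oss}[lm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{N-1}}
\newcommand{\Lip}{\mathrm{Lip}_0}
\newcommand{\h}{\mathfrak{h}_{s,p}}

\title[Sharp remainders in the fractional Hardy inequality]{On sharp remainder terms for fractional\\ Hardy inequalities in convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Hardy inequality for the Gagliardo seminorm of order $(s,p)$ on convex sets, with a remainder term governed by the inradius. Both constants are sharp in the class of convex sets, for every $1<p<\infty$, every $0<s<1$ and in every dimension. For $p\le 2$ we characterize all the continuous functions of the distance from the boundary which can be used as weights. This gives the fractional counterpart of the sharp inequality of Avkhadiev and Wirths. The characterization fails for large $p$.
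\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{A short account of the local case}
For an open set $\Omega\subsetneq\R^N$, we denote by $d_\Omega(x)$ the distance of $x$ from $\R^N\setminus\Omega$ and by $R_\Omega=\sup d_\Omega$ the {\it inradius}. On a convex set $K$, the classical Hardy inequality has sharp constant $1/4$. Brezis and Marcus \cite{BM} discovered that it leaves room for an $L^2$ term, with a coefficient depending on the diameter. Filippas, Maz'ya and Tertikas \cite{FMT1} replaced the diameter with the inradius. The final form is due to Avkhadiev and Wirths \cite{AW}:
\begin{equation}\label{AW}
\int_K\left(\frac{1}{4\,d_K^2}+\frac{\lambda_0^2}{R_K^2}\right)|u|^2\,dx\le\int_K|\nabla u|^2\,dx,\qquad u\in C_0^\infty(K).
\end{equation}
Here $\lambda_0=0.940\dots$ is the best constant for an interval, and it is sharp in every dimension.

It is useful to recall why the one-dimensional problem decides the matter. Let $R_K=1$ and $V(t)=1/(4t^2)+\lambda_0^2$. The equation $-\phi''=V\phi$ has a positive {\it increasing} solution on $(0,1)$. Since $d_K$ is concave in $K$ and $|\nabla d_K|=1$, we get
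\[
-\Delta(\phi\circ d_K)=-\phi''(d_K)-\phi'(d_K)\,\Delta d_K\ge V(d_K)\,\phi(d_K),
\]
and \eqref{AW} follows by testing with $u^2/\phi(d_K)$. In the nonlocal setting there is no such chain rule, and the one-dimensional profile need not be increasing.

\subsection{Main results}
Let $1<p<\infty$ and $0<s<1$. We set
\[
[u]^p_{W^{s,p}(\Omega)}=\iint_{\Omega\times\Omega}\frac{|u(x)-u(y)|^p}{|x-y|^{N+sp}}\,dx\,dy,
\]
and we simply write $[u]$ when $\Omega$ is the whole space, of any dimension. Brasco and Cinti proved in \cite[Theorem 1.1]{BC} that on every open convex set $K\subsetneq\R^N$
\begin{equation}\label{BC}
\frac{\mathcal C(N,p)}{s\,(1-s)}\int_K\frac{|u|^p}{d_K^{sp}}\,dx\le[u]^p,\qquad u\in C_0^\infty(K).
\end{equation}
Our aim is to bring \eqref{BC} to the same level of precision as \eqref{AW}. The dimension will enter only through the factor
\[
C_{N,sp}=\frac12\int_{\Sp}|\omega_N|^{sp}\,d\omega=\pi^{\frac{N-1}{2}}\,\frac{\Gamma\big(\frac{1+sp}{2}\big)}{\Gamma\big(\frac{N+sp}{2}\big)}.
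\]
The other constants come from the interval $I=(0,2)$. We define
\[
\h=\inf_{v}\frac{[v]^p}{\displaystyle\int_I |v|^p\,d_I^{-sp}\,dt},\qquad
\nu_{s,p}(\mu)=\inf_{v}\frac{[v]^p-\mu\displaystyle\int_I|v|^p\,d_I^{-sp}\,dt}{\displaystyle\int_I|v|^p\,(2-d_I)^{-sp}\,dt},
\]
where $v$ varies in $C_0^\infty(I)\setminus\{0\}$. By \cite[Main Theorem]{BBZ}, we have
\begin{equation}\label{Lambda}
\h=\Lambda_{s,p}:=2\int_0^1\frac{\big|1-z^{\frac{sp-1}{p}}\big|^p}{(1-z)^{1+sp}}\,dz+\frac{2}{sp},\qquad\mbox{if } sp\ge1\mbox{ or }p=2.
\end{equation}

\begin{teo}[Hardy inequality with sharp remainder]\label{teo:main}
Let $N\ge2$, $1<p<\infty$, $0<s<1$ and $0<\mu\le\h$. For every open convex set $K\subsetneq\R^N$ and every $u\in C_0^\infty(K)$, we have
\begin{equation}\label{main}
C_{N,sp}\int_K\left(\frac{\mu}{d_K^{sp}}+\frac{\nu_{s,p}(\mu)}{(2R_K-d_K)^{sp}}\right)|u|^p\,dx\le[u]^p,
\end{equation}
where the second term is dropped if $R_K=+\infty$. Both constants are sharp: if $K$ is a slab, then $\nu_{s,p}(\mu)$ cannot be increased, and for $\mu>\h$ the inequality is false even without the second term.

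Moreover, $\nu_{s,p}(\h)\ge\h$ if $sp\ge1$, with strict inequality if $sp>1$, and $\nu_{s,2}(\mathfrak h_{s,2})>0$ for every $s$.
\end{teo}

\begin{oss}[Explicit form and dependence on $s$]
The weight $(2R_K-d_K)^{-sp}$ lies between $(2R_K)^{-sp}$ and $R_K^{-sp}$. In a slab, $2R_K-d_K$ is the distance from the farther face. For $sp\ge1$ we obtain in particular
\[
C_{N,sp}\,\Lambda_{s,p}\int_K\left(\frac{1}{d_K^{sp}}+\frac{1}{(2R_K-d_K)^{sp}}\right)|u|^p\,dx\le[u]^p.
\]
By sharpness, $C_{N,sp}\,\h$ is at least as large as the constant in \eqref{BC}. Thus \eqref{main} contains \eqref{BC}, and its remainder is also at least of order $1/(1-s)$ as $s\nearrow1$.
\end{oss}

When $p\le2$, the form of the weight is irrelevant. We need no assumption on its sign or monotonicity.

\begin{teo}[Arbitrary weights]\label{teo:weights}
Let $N\ge2$, $1<p\le2$, $0<s<1$ and $0<R<\infty$. For a continuous function $V:(0,R]\to\R$, the following are equivalent:
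\begin{itemize}
\item[(a)] for every open convex set $K\subset\R^N$ with $R_K\le R$,
\begin{equation}\label{VN}
C_{N,sp}\int_KV(d_K)\,|u|^p\,dx\le[u]^p,\qquad u\in C_0^\infty(K);
\end{equation}
\item[(b)] for every interval $J=(0,2r)$ with $0<r\le R$,
\begin{equation}\label{V1}
\int_JV(d_J)\,|v|^p\,dt\le[v]^p,\qquad v\in C_0^\infty(J).
\end{equation}
\end{itemize}
\end{teo}

\begin{oss}[Scope of the results]\label{oss:scope}
Theorem \ref{teo:weights} does not extend to all exponents, see Proposition \ref{prop:counter}. For a remainder with the constant weight $R_K^{-sp}$, as in \eqref{AW}, we find the sharp coefficient if $p\le2$ or $sp\le1$. If $p>2$ and $sp>1$, we determine that coefficient only up to the factor $2^{sp}$, see Corollary \ref{coro:AW}. Finally, if $sp<1$ and $p\neq2$, we have $\nu_{s,p}(\mu)\ge\h-\mu$, but we do not claim positivity at the endpoint $\mu=\h$.
\end{oss}

\subsection{Method of proof}
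Our substitute for the chain rule is a comparison between the heat flows of $G\circ d_K$ and $G\circ d_I$, for non-decreasing $G$ (Proposition \ref{prop:heat}). It passes to the kernel $|x-y|^{-N-sp}$, which is a superposition of Gaussians. The proof of Theorem \ref{teo:main} then splits according to the size of $\nu=\nu_{s,p}(\mu)$.

If $\nu\ge\mu$, we show that the one-dimensional problem has an increasing profile. The symmetric decreasing rearrangement is of no help, since the weight is largest near the boundary. We use instead a weighted averaging, which is a version of Halperin's level function \cite{Ha}, and we prove that it decreases the seminorm (Lemma \ref{lm:level}). We then conclude by the supersolution method, as in \cite{BC}.

If $\nu\le\mu$, we do not look for supersolutions. We apply the one-dimensional inequality on every chord, as Loss and Sloane do in \cite{LS}. The heat flow comparison bounds the resulting average over directions in terms of the inradius.

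For Theorem \ref{teo:weights}, we slice a polytope along the normals to its faces, in the spirit of Hersch \cite{He}. A nonlocal energy cannot be sliced directly. We first write it as a superposition of local quadratic energies, by means of Schoenberg's embedding \cite{Sc}. This is where $p\le2$ is needed.

\begin{oss}[Comparison with known results]
The sharp Hardy constant of a half-space was found by Bogdan and Dyda \cite{BD} and by Frank and Seiringer \cite{FS}. Bianchi, Brasco and Zagati \cite{BBZ} proved that all convex sets have this same constant if $sp\ge1$ or $p=2$; see \cite{FMT2} for $p=2$ and $s\ge1/2$. In this whole range, Theorem \ref{teo:main} adds a positive and sharp remainder to their inequality. For $sp<1$ the constant may depend on the set, as shown by Bianchi, Stefani and Zagati \cite{BSZ}.

The closest remainder estimates that we know of concern $[u]_{W^{s,2}(K)}$, with $s>1/2$. Loss and Sloane \cite[Theorem 1.1]{LS} obtain the weight $(1/d_K+1/(D_K-d_K))^{2s}$, where $D_K(x)$ is the width of $K$ in the direction of the nearest boundary point. One always has $D_K\ge2R_K$, and $D_K=(N+1)R_K$ for a regular simplex. Their result for $p\ne2$ has no remainder. Dyda \cite{Dy} obtains a remainder depending on the diameter, and Dieb and Temgoua \cite{DT} one depending on the volume. For remainders of Sobolev type, see \cite{DF}.

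Comparisons between a convex set and the slab with the same inradius, for stable processes, go back to Ba\~nuelos, Lata\l a and M\'endez-Hern\'andez \cite{BLM,Me}. There the reference point lies on the middle plane of the slab, while we have to keep track of its distance from the boundary. We do so by transplanting a model solution of the heat equation, a device going back to Cheeger and Yau \cite{CY}.
\end{oss}

\subsection{Plan of the paper}
Section \ref{sec:2} collects the tools, the main one being Proposition \ref{prop:heat}. In Section \ref{sec:3} we construct supersolutions depending on the distance. The two theorems are proved in Section \ref{sec:4}, and three consequences are drawn in Section \ref{sec:5}. The Appendix contains some one-dimensional inequalities.

\section{Preliminaries}\label{sec:2}

\subsection{Notation}
We always write $\alpha=sp$, $J_p(t)=|t|^{p-2}t$ and
\[
\kappa(t)=t^{-\alpha}+(2-t)^{-\alpha},\qquad t\in I.
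\]
This function is decreasing on $(0,1]$. If $v$ vanishes outside $I$, then
\begin{equation}\label{split}
[v]^p=[v]^p_{W^{s,p}(I)}+\frac2\alpha\int_I\kappa\,|v|^p\,dt.
\end{equation}
We call $v:\R\to\R$ {\it symmetric} if $v(2-t)=v(t)$. By $\Lip(\Omega)$ we denote the Lipschitz functions with compact support in $\Omega$. If $v_n\to v$ uniformly, with equibounded supports and Lipschitz constants, then $[v_n-v]\to0$ by dominated convergence. Hence all our inequalities extend from $C_0^\infty$ to $\Lip$.

Let $H_N(T,x)=(4\pi T)^{-N/2}e^{-|x|^2/(4T)}$. For $N\ge1$ and $\varepsilon\ge0$, we set
\[
k_{N,\varepsilon}(x)=C_{N,\alpha}\,\frac{\sqrt\pi}{2^\alpha\,\Gamma\big(\frac{1+\alpha}{2}\big)}\int_\varepsilon^\infty H_N(T,x)\,\frac{dT}{T^{1+\alpha/2}}.
\]
Observe that $C_{1,\alpha}=1$. A change of variable gives $k_{N,0}(x)=|x|^{-N-\alpha}$, while for $\varepsilon>0$ the kernel $k_{N,\varepsilon}$ is bounded and summable. By integrating in the first $N-1$ variables, we also get
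\begin{equation}\label{marginal}
\int_{\R^{N-1}}|(x',t)|^{-N-\alpha}\,dx'=C_{N,\alpha}\,|t|^{-1-\alpha}.
\end{equation}

\subsection{Functional analytic tools}
We will use the discrete Picone inequality \cite[Proposition 4.2]{BF}: for $a,b>0$ and $c,d\ge0$,
\begin{equation}\label{picone}
J_p(a-b)\left(\frac{c^p}{a^{p-1}}-\frac{d^p}{b^{p-1}}\right)\le|c-d|^p.
\end{equation}
It remains true if $a=c=0$ or $b=d=0$, when the corresponding quotient is read as $0$. We also need the following identity from \cite[Lemma 2.4]{LS}, which comes from polar coordinates:
\begin{equation}\label{lines}
[u]^p_{W^{s,p}(\Omega)}=\frac12\int_{\Sp}\int_{\omega^\perp}\big[t\mapsto u(z+t\omega)\big]^p_{W^{s,p}(\{t\,:\,z+t\omega\in\Omega\})}\,dz\,d\omega.
\end{equation}
All our sharpness statements rest on the next standard fact.

\begin{lm}\label{lm:slab}
Let $1<p<\infty$, let $V$ be continuous on $(0,r]$ and let $J=(0,2r)$. If \eqref{VN} holds for $K=\R^{N-1}\times J$, then \eqref{V1} holds for $J$.
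\end{lm}

\begin{proof}
Take $u(x)=\chi_n(x')\,v(x_N)$, where $\chi_n=\chi(\cdot/n)$ and $\chi\in C_0^\infty(\R^{N-1})$ has unit $L^p$ norm. We write
\[
u(x)-u(y)=\chi_n(x')\big(v(x_N)-v(y_N)\big)+v(y_N)\big(\chi_n(x')-\chi_n(y')\big).
\]
By Minkowski's inequality, \eqref{marginal} and scaling, we get
\[
[u]\le n^{\frac{N-1}{p}}\Big(C_{N,\alpha}^{1/p}\,[v]+c\,n^{-s}\,\|v\|_{L^p}\,[\chi]\Big),
\]
with $c$ independent of $n$. We insert this in \eqref{VN}, divide by $n^{N-1}$ and let $n\to\infty$.
\end{proof}

\subsection{Polytopes}\label{sec:poly}
A {\it polytope} is a non-empty bounded set $P=\{\ell_1>0,\dots,\ell_m>0\}$, where the $\ell_i$ are affine functions whose gradients $n_i$ are distinct unit vectors. The function $\delta=\min_i\ell_i$ is concave on the whole $\R^N$, and
\[
d_P=\max\{\delta,0\},\qquad \delta\le R_P,\qquad|\nabla\delta|=1\ \mbox{ a.\,e.}
\]
Its level sets are negligible.

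Every open convex set $K\subsetneq\R^N$ is the union of an increasing sequence of polytopes $P_n$. Each compact subset of $K$ is eventually contained in $P_n$. Thus $R_{P_n}\le R_K$ and $d_{P_n}\to d_K$ locally uniformly in $\R^N$. For this reason, {\it it is enough to prove \eqref{main} and \eqref{VN} for polytopes}.

We set $F_i=\{z:\ \ell_i(z)=0<\ell_j(z)\mbox{ for }j\ne i\}$ and
\[
r(z)=\min_{j\neq i}\frac{\ell_j(z)}{1-\langle n_i,n_j\rangle}\quad\mbox{for }z\in F_i,\qquad Q_i=\{z+t\,n_i:\ z\in F_i,\ -\infty<t<r(z)\}.
\]
At a point $z+t\,n_i\in Q_i$ we have $t=\ell_i<\ell_j$ for all $j\neq i$. Hence the sets $Q_i$ are pairwise disjoint, $\delta(z+t\,n_i)=t$ on $Q_i$, and $0<r(z)\le R_P$. Conversely, if $0<\ell_i(x)<\ell_j(x)$ for all $j\ne i$, then $x-\ell_i(x)\,n_i\in F_i$ and $x\in Q_i$. Thus the sets $Q_i$ cover almost all of $P$, and
\begin{equation}\label{fubini}
\int_Pf\,dx=\sum_i\int_{F_i}\int_0^{r(z)}f(z+t\,n_i)\,dt\,dz.
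\end{equation}

\begin{lm}\label{lm:bar}
Let $P$ be a polytope with $R_P=1$ and let $f\in\Lip(P)$. Then the function
\[
\overline f(t)=\sum_i\int_{\{z\in F_i\,:\,r(z)>t\}}f(z+t\,n_i)\,dz
\]
is Lipschitz on $(0,1)$ and vanishes near $0$.
\end{lm}

\begin{proof}
The only point to check is that $\{z\in F_i:\ t<r(z)\le t'\}$ has measure at most $c\,(t'-t)$, for $0<t<t'<1$. On this set, one of the quotients defining $r$ lies in $(t,t']$. If $n_j=-n_i$ this cannot happen: in that case $\ell_i+\ell_j$ is a constant not smaller than $2R_P$, so the quotient is at least $1$. If $n_j\neq-n_i$, the quotient is a non-constant affine function on the hyperplane containing the bounded set $F_i$. This gives the estimate.
\end{proof}

\subsection{A heat kernel estimate for convex sets}

\begin{prop}\label{prop:heat}
Let $P$ be a polytope with $R_P=1$. Let $G$ be non-decreasing on $[0,1)$, with $G(0)=0$. Then for every $x\in P$ and $T>0$
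\[
\int_{\R^N}H_N(T,x-y)\,G(d_P(y))\,dy\le\int_\R H_1(T,d_P(x)-t)\,G(d_I(t))\,dt.
\]
\end{prop}

\begin{proof}
By the layer cake formula, we can suppose that $G=1_{(\sigma,1)}$, with $0\le\sigma<1$. The function
\[
\psi(\tau,t)=\int_\sigma^{2-\sigma}H_1(\tau,t-t')\,dt'
\]
solves $\psi_\tau=\psi_{tt}$. For $t\le1$ we have $|t-\sigma|\le2-\sigma-t$, and so
\[
\psi_t(\tau,t)=H_1(\tau,t-\sigma)-H_1(\tau,2-\sigma-t)\ge0.
\]
For $0<\tau<T$, we write $H=H_N(T-\tau,x-y)$ and define $g(\tau)=\int H\,\psi(\tau,\delta(y))\,dy$. By integrating by parts and using $|\nabla\delta|=1$, we obtain
\[
g'(\tau)=\int_{\R^N}\Big(H\,\psi_{tt}(\tau,\delta)-\psi(\tau,\delta)\,\Delta_yH\Big)\,dy=\int_{\R^N}\big\langle\nabla\delta,\nabla_y\big(H\,\psi_t(\tau,\delta)\big)\big\rangle\,dy.
\]
The function $H\,\psi_t(\tau,\delta)$ belongs to $W^{1,1}(\R^N)$, and it is nonnegative because $\delta\le1$. Since $\delta$ is concave and Lipschitz, we get $g'\ge0$. The inequality $g(0^+)\le g(T^-)=\psi(T,\delta(x))$ is the desired one.
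\end{proof}

For $x\in P$ and $\omega\in\Sp$, let $\varrho_\pm=\varrho_\pm(x,\omega)>0$ be defined by $x\pm\varrho_\pm\,\omega\in\partial P$.

\begin{coro}\label{coro:directions}
Let $P$ be a polytope with $R_P=1$. For every $x\in P$ we have
\begin{align}
\frac12\int_{\Sp}\min\{\varrho_+,\varrho_-\}^{-\alpha}\,d\omega&\ge C_{N,\alpha}\,d_P(x)^{-\alpha},\label{dir1}\\
\frac12\int_{\Sp}\big(\varrho_+^{-\alpha}+\varrho_-^{-\alpha}\big)\,d\omega&\ge C_{N,\alpha}\,\kappa(d_P(x)).\label{dir2}
\end{align}
\end{coro}

\begin{proof}
The first estimate is classical: if $d_P(x)=\ell_i(x)$, then $\min\{\varrho_+,\varrho_-\}\,|\langle n_i,\omega\rangle|\le d_P(x)$. For the second one, we use Proposition \ref{prop:heat} with $G=1_{(0,1)}$. Since heat kernels have unit mass, we get
\[
\int_{\R^N\setminus P}H_N(T,x-y)\,dy\ge\int_{\R\setminus I}H_1(T,d_P(x)-t)\,dt.
\]
An integration against $T^{-1-\alpha/2}\,dT$ gives
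\[
\alpha\int_{\R^N\setminus P}\frac{dy}{|x-y|^{N+\alpha}}\ge C_{N,\alpha}\,\kappa(d_P(x)).
\]
In polar coordinates centered at $x$, this is \eqref{dir2}.
\end{proof}

\section{Supersolutions depending on the distance}\label{sec:3}

Throughout this section, $1<p<\infty$ and $V:(0,1]\to[0,+\infty)$ is a continuous function such that
\begin{equation}\label{mono}
V/\kappa\quad\mbox{is non-decreasing on }(0,1].
\end{equation}

\begin{lm}\label{lm:level}
Let $v\in\Lip(I)$ be nonnegative, symmetric and piecewise affine. Then there exists a nonnegative symmetric $w\in\Lip(I)$, non-decreasing on $(0,1)$, such that
\[
[w]\le[v]\qquad\mbox{and}\qquad\int_IV(d_I)\,w^p\,dt\ge\int_IV(d_I)\,v^p\,dt.
\]
\end{lm}

\begin{proof}
{\bf Step 1: construction.} Let $0<t_0<1$ be such that $v=0$ on $[0,t_0]$. For $t_0\le t\le1$, we define
\[
\xi(t)=\int_{t_0}^t\kappa\,dt',\qquad M(\xi(t))=\int_{t_0}^tv^p\,\kappa\,dt'.
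\]
Then $M\in C^1([0,\xi(1)])$ and $M'(\xi(t))=v(t)^p$. Let $M_*$ be the greatest convex minorant of $M$. It is of class $C^1$, it agrees with $M$ at both endpoints, and it is affine on each component of $\{M_*<M\}$. At interior contact points we have $M_*'=M'$. Moreover, $M_*'(0)=M'(0)=0$, since $0\le M_*\le M$.

We set $w(t)=M_*'(\xi(t))^{1/p}$ on $[t_0,1]$ and $w=0$ on $(-\infty,t_0]$, and we extend $w$ symmetrically. This function is continuous, and non-decreasing on $(0,1)$. Each component of $\{M_*<M\}$ corresponds to an interval $(a,b)\subset(t_0,1)$, which we call a {\it gap}. At the points of $(0,1)$ outside the gaps, we have $w=v$. On a gap, $w$ equals the constant $v(a)$ and
\begin{equation}\label{D}
D(t):=\int_a^t(v^p-w^p)\,\kappa\,dt'>0\quad\mbox{for }a<t<b,\qquad D(b)=0.
\end{equation}
It follows from \eqref{D} that $v(a)>0$, and that the gap meets one of the open pieces on which $v$ has negative slope. On such a piece $M$ is strictly concave, hence there are no contact points, and the gap contains the whole piece. Therefore there are finitely many gaps, and $w$ is piecewise affine.

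An integration by parts in \eqref{D} shows that
\begin{equation}\label{abel}
\int_a^bg\,(v^p-w^p)\,\kappa\,dt\ge0,\qquad\mbox{for every non-increasing }g\mbox{ on }(a,b),
\end{equation}
provided $g$ is bounded. By truncation, it is enough that the integrand be summable. The choice $g=-V/\kappa$ proves the second inequality of the statement.

\smallskip\noindent
{\bf Step 2: the seminorm.} Let $\eta=(v^p-w^p)/w^{p-1}$ where $w>0$, and $\eta=0$ elsewhere. This is a symmetric function in $\Lip(I)$. Since $v=0$ wherever $w=0$, inequality \eqref{picone} gives
\[
|v(t)-v(t')|^p\ge|w(t)-w(t')|^p+J_p(w(t)-w(t'))\,(\eta(t)-\eta(t')).
\]
The function $w$ is constant on each component of $\{\eta\neq0\}$. Thus, if $w(t)\neq w(t')$, then $\eta$ vanishes somewhere between $t$ and $t'$, so that $|\eta(t)|\le c\,|t-t'|$. This shows that $J_p(w(t)-w(t'))\,\eta(t)\,|t-t'|^{-1-\alpha}$ is summable on $\R^2$. By Fubini's Theorem and symmetry,
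\[
[v]^p-[w]^p\ge4\sum_{(a,b)}v(a)^{1-p}\int_a^b\mathcal L\,(v^p-w^p)\,dt,\qquad\mathcal L(t)=\int_\R\frac{J_p(w(t)-w(t'))}{|t-t'|^{1+\alpha}}\,dt',
\]
where the sum is over the gaps. In view of \eqref{abel}, it remains to prove that $\mathcal L/\kappa$ is non-increasing on each gap.

We write $\mathcal L=\mathcal L_+-\mathcal L_-$, by separating the positive and negative parts of $t'\mapsto J_p(v(a)-w(t'))$. The negative part is supported in $[b,2-b]$. Hence $\mathcal L_-$ is nonnegative and non-decreasing on $(a,b)$, and the same holds for $\mathcal L_-/\kappa$. The non-empty superlevel sets of the positive part have the form $\R\setminus[\sigma,2-\sigma]$, with $0\le\sigma\le a$. By the layer cake formula, $\mathcal L_+$ is then a positive superposition of the functions
\[
\kappa_\sigma(t)=(t-\sigma)^{-\alpha}+(2-\sigma-t)^{-\alpha},\qquad0\le\sigma\le a.
\]
Each ratio $\kappa_\sigma/\kappa$ is non-increasing on $(a,b)$, by Lemma \ref{lm:ratio}. This concludes the proof.
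\end{proof}

\begin{prop}\label{prop:mono}
Assume \eqref{mono}. If \eqref{V1} holds for $J=I$, then \eqref{VN} holds for every polytope $P$ with $R_P=1$.
\end{prop}

\begin{proof}
Multiplying $V$ by a continuous non-decreasing cut-off, with values in $[0,1]$ and vanishing near $0$, preserves the assumptions. By monotone convergence, we can thus suppose that $V$ is bounded. We also suppose that $V\not\equiv0$.

\smallskip\noindent
{\bf Step 1: a monotone profile.} Let $X$ be the closure of $C_0^\infty(I)$ in $W^{s,p}(\R)$, and let
\[
\gamma=\inf\left\{[v]^p:\ v\in X,\ \int_IV(d_I)\,|v|^p\,dt=1\right\}\ge1.
\]
We take a minimizing sequence in $C_0^\infty(I)$ and replace each element $v$ with
\[
\left(\frac{|v(t)|^p+|v(2-t)|^p}{2}\right)^{1/p}.
\]
This preserves the constraint and, by Minkowski's inequality in $\R^2$, does not increase the seminorm. We then approximate by symmetric piecewise affine interpolants, apply Lemma \ref{lm:level} and normalize. The resulting minimizing sequence is bounded in $X$ by \eqref{split}, and $X$ is compactly embedded in $L^p(I)$. Hence there is a nonnegative symmetric minimizer $\phi$, which is non-decreasing on $(0,1)$ and vanishes outside $I$. It satisfies
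\begin{equation}\label{EL}
\iint_{\R\times\R}\frac{J_p(\phi(t)-\phi(t'))\,(\eta(t)-\eta(t'))}{|t-t'|^{1+\alpha}}\,dt\,dt'=\gamma\int_IV(d_I)\,\phi^{p-1}\,\eta\,dt,\qquad\eta\in X.
\end{equation}
We have $\phi>0$ on $(0,1)$. Otherwise $\phi$ would vanish on an interval $(0,t_0)$, and a nontrivial $\eta\ge0$ supported there would make the left-hand side negative and the right-hand side zero.

\smallskip\noindent
{\bf Step 2: transplantation.} Let $U=\phi\circ d_P$, which is in $L^p(\R^N)$ by \eqref{fubini}. Fix $x\in P$ with $d_P(x)<1$. We apply Proposition \ref{prop:heat} to
\[
G(t)=U(x)^{p-1}-J_p(U(x)-\phi(t)),
\]
cancel the constant $U(x)^{p-1}$, and integrate against $T^{-1-\alpha/2}\,dT$ on $(\varepsilon,\infty)$. This yields
\begin{equation}\label{super}
\int_{\R^N}J_p(U(x)-U(y))\,k_{N,\varepsilon}(x-y)\,dy\ge C_{N,\alpha}\,\mathcal L_\varepsilon(d_P(x)),
\end{equation}
where $\mathcal L_\varepsilon(t)=\int_\R J_p(\phi(t)-\phi(t'))\,k_{1,\varepsilon}(t-t')\,dt'$.

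Let $u\in C_0^\infty(P)$ and $f=|u|^p$. We use \eqref{picone} with $a=U(x)$, $b=U(y)$, $c=|u(x)|$, $d=|u(y)|$, and we integrate against $k_{N,\varepsilon}\le k_{N,0}$. All the integrals converge absolutely, because $f/U^{p-1}$ is bounded with compact support and $k_{N,\varepsilon}\in L^1\cap L^\infty$. By \eqref{super} and \eqref{fubini}, we get
\[
[u]^p\ge2\,C_{N,\alpha}\int_P\frac{f}{U^{p-1}}\,\mathcal L_\varepsilon(d_P)\,dx=2\,C_{N,\alpha}\int_0^1\frac{\overline f}{\phi^{p-1}}\,\mathcal L_\varepsilon\,dt.
\]
By Lemma \ref{lm:bar}, the function $\overline f\circ d_I$ extends to an element of $\Lip(I)$. On its support we have $\phi\ge c_0$, for some $c_0>0$. Thus $\eta=(\overline f\circ d_I)\,\max\{\phi,c_0\}^{1-p}$ is a function of $W^{s,p}(\R)$ with compact support in $I$, and so $\eta\in X$. By symmetry, the last estimate reads
\[
[u]^p\ge\frac{C_{N,\alpha}}{2}\iint_{\R\times\R}J_p(\phi(t)-\phi(t'))\,(\eta(t)-\eta(t'))\,k_{1,\varepsilon}(t-t')\,dt\,dt'.
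\]
We let $\varepsilon\to0$ by dominated convergence. From \eqref{EL} and \eqref{fubini}, we conclude that
\[
[u]^p\ge\gamma\,C_{N,\alpha}\int_0^1V\,\overline f\,dt\ge C_{N,\alpha}\int_PV(d_P)\,|u|^p\,dx.\qedhere
\]
\end{proof}

\section{Proofs of the main results}\label{sec:4}

\subsection{Proof of Theorem \ref{teo:main}}
We write $\nu=\nu_{s,p}(\mu)\ge0$. By Subsection \ref{sec:poly} and scaling, we can suppose that $K=P$ is a polytope with $R_P=1$. By definition of $\nu$, inequality \eqref{V1} holds on $I$ with
\[
V(t)=\frac{\mu}{t^\alpha}+\frac{\nu}{(2-t)^\alpha}=\frac{\mu-\nu}{t^\alpha}+\nu\,\kappa(t).
\]

\noindent{\bf Case 1: $\nu\ge\mu$.} The ratio
\[
\frac{V(t)}{\kappa(t)}=\mu+(\nu-\mu)\,\frac{t^\alpha}{t^\alpha+(2-t)^\alpha}
\]
is non-decreasing. Thus \eqref{main} follows from Proposition \ref{prop:mono}.

\smallskip\noindent{\bf Case 2: $\nu\le\mu$.} By scaling, for every $L>0$ and $v\in C_0^\infty((0,L))$ we have
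\[
[v]^p\ge\int_0^L\left(\frac{\mu-\nu}{\min\{t,L-t\}^\alpha}+\frac{\nu}{t^\alpha}+\frac{\nu}{(L-t)^\alpha}\right)|v|^p\,dt.
\]
We apply this on every chord of $P$. By \eqref{lines} with $\Omega=\R^N$, we get
\[
[u]^p\ge\int_P|u|^p\left(\frac12\int_{\Sp}\Big((\mu-\nu)\min\{\varrho_+,\varrho_-\}^{-\alpha}+\nu\,\big(\varrho_+^{-\alpha}+\varrho_-^{-\alpha}\big)\Big)\,d\omega\right)dx.
\]
Both coefficients are nonnegative. By Corollary \ref{coro:directions}, the factor multiplying $|u|^p$ is at least $C_{N,\alpha}\,V(d_P)$. This proves \eqref{main}.

\smallskip
Sharpness follows from Lemma \ref{lm:slab} and the definitions of $\h$ and $\nu_{s,p}$. The assertions on $\nu_{s,p}(\h)$ follow from \eqref{Lambda}, combined with \eqref{split} for $sp=1$, with \eqref{split} and Lemma \ref{lm:twosides} for $sp>1$, and with Lemma \ref{lm:p2} for $p=2$.\qed

\subsection{Proof of Theorem \ref{teo:weights}}
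Let $P$ be a polytope. For $f\in\Lip(P)$ and $z\in F_i$, we define
\[
f_z(t)=f\big(z+\min\{t,\,2r(z)-t\}\,n_i\big),\qquad t\in\R.
\]
This function belongs to $\Lip((0,2r(z)))$.

\begin{prop}\label{prop:slice}
Let $1<p\le2$. For every $u\in\Lip(P)$ we have
\[
[u]^p\ge\frac{C_{N,\alpha}}{2}\sum_i\int_{F_i}[u_z]^p\,dz.
\]
\end{prop}

\begin{proof}
Observe that $0<\alpha<2$. For $n\ge1$, $\xi>0$ and a complex-valued $f\in\Lip(\R^n)$, we set
\[
\mathcal E_n(f)=\iint\frac{|f(x)-f(y)|^2}{|x-y|^{n+\alpha}}\,dx\,dy,\qquad\mathcal K_n(\xi,f)=\min_{g\in H^1(\R^n)}\int\big(|\nabla g|^2+\xi\,|f-g|^2\big)\,dx.
\]
By Plancherel's Theorem and polar coordinates,
\[
\mathcal E_n(f)=a_\alpha\,C_{n,\alpha}\int|k|^\alpha\,|\widehat f(k)|^2\,dk,\qquad\mathcal K_n(\xi,f)=\int\frac{\xi\,|k|^2}{\xi+|k|^2}\,|\widehat f(k)|^2\,dk,
\]
where $a_\alpha=\int_\R|e^{it}-1|^2\,|t|^{-1-\alpha}\,dt$. Consequently,
\begin{equation}\label{Kfun}
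\mathcal E_n(f)=b_\alpha\,C_{n,\alpha}\int_0^\infty\mathcal K_n(\xi,f)\,\xi^{\frac\alpha2-2}\,d\xi,
\end{equation}
with $b_\alpha>0$ independent of $n$.

Let $f\in\Lip(P)$ and $g\in H^1(\R^N)$. The sets $Q_i$ are disjoint, thus
\[
\int_{\R^N}\big(|\nabla g|^2+\xi\,|f-g|^2\big)\,dx\ge\sum_i\int_{F_i}\int_{-\infty}^{r(z)}\big(|\partial_{n_i}g|^2+\xi\,|f-g|^2\big)(z+t\,n_i)\,dt\,dz.
\]
For almost every $z$, the even reflection of $t\mapsto g(z+t\,n_i)$ across $t=r(z)$ is a competitor for $\mathcal K_1(\xi,f_z)$. Hence the inner integral is at least $\mathcal K_1(\xi,f_z)/2$. We minimize in $g$ and use \eqref{Kfun}, which gives
\begin{equation}\label{quadratic}
\mathcal E_N(f)\ge\frac{C_{N,\alpha}}{2}\sum_i\int_{F_i}\mathcal E_1(f_z)\,dz.
\end{equation}
This is the statement for $p=2$. For $p<2$, a change of variable shows that
\[
\int_\R\frac{|e^{i\zeta a}-e^{i\zeta b}|^2}{|\zeta|^{1+p}}\,d\zeta=a_p\,|a-b|^p,\qquad a,b\in\R,
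\]
with $0<a_p<\infty$. It is then enough to apply \eqref{quadratic} to $f=e^{i\zeta u}-1$, for which $f_z=e^{i\zeta u_z}-1$, and to integrate against $|\zeta|^{-1-p}\,d\zeta$.
\end{proof}

We can now prove Theorem \ref{teo:weights}. The implication (a) $\Rightarrow$ (b) is Lemma \ref{lm:slab}. Conversely, assume (b) and let $P$ be a polytope with $R_P\le R$. Since $r(z)\le R$, we can apply \eqref{V1} to every $u_z$. By Proposition \ref{prop:slice} and \eqref{fubini},
\[
[u]^p\ge C_{N,\alpha}\sum_i\int_{F_i}\int_0^{r(z)}V(t)\,|u(z+t\,n_i)|^p\,dt\,dz=C_{N,\alpha}\int_PV(d_P)\,|u|^p\,dx.
\]
General convex sets are reached as in Subsection \ref{sec:poly}.\qed

\subsection{A counterexample for large $p$}

\begin{prop}\label{prop:counter}
Let $N=2$, $R=1$ and $\alpha>0$. For every sufficiently large $p$ and $s=\alpha/p$, there is a continuous sign-changing weight which satisfies condition {\rm(b)} of Theorem \ref{teo:weights}, but not condition {\rm(a)}.
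\end{prop}

\begin{proof}
Let $S=\R\times(-1,1)$ and $K=(-b,+\infty)\times(-1,1)$, with $b\ge1$. For $0\le t<1$, we set
\[
\Theta(t)=\int_{\{d_K\le t<d_S\}}\frac{dy}{|y|^{2+\alpha}}=\int_{\{y_1\le t-b,\ |y_2|<1-t\}}\frac{dy}{|y|^{2+\alpha}}.
\]
For $b=1$ we have $\Theta(1/2)=2^\alpha\,\Theta(0)$. We fix $b>1$ such that $\Theta(1/2)>\Theta(0)$ still holds. Since now $\Theta(t)\to0$ as $t\to1$, there is $t_1\in(1/2,1)$ with $\Theta(0)+\Theta(t_1)<\Theta(1/2)$. With $E=\{0\}\cup[1/2,t_1]$, this means that
\[
\int_{\{d_K\in E\}}\frac{dy}{|y|^{2+\alpha}}<\int_{\{d_S\in E\}}\frac{dy}{|y|^{2+\alpha}}=C_{2,\alpha}\int_{\{d_I\in E\}}\frac{dt'}{|1-t'|^{1+\alpha}}.
\]
Let $E_\varepsilon=\{0\}\cup[1/2-\varepsilon,t_1+\varepsilon]$. By continuity, there are $0<A<A'$ and $0<\varepsilon<(1-t_1)/3$ such that
\begin{align}
2\int_{\{d_K\in E_\varepsilon\}}\frac{dy}{|x-y|^{2+\alpha}}&<C_{2,\alpha}\,A,&&\mbox{if }|x|\le\varepsilon,\label{c1}\\
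2\int_{\{d_J\in E\}}\frac{dt'}{|t-t'|^{1+\alpha}}&\ge A',&&\mbox{if }J=(0,2r),\ r\le1,\ d_J(t)>1-2\varepsilon.\label{c2}
\end{align}
In $[v]^p$, we keep only the interactions between $\{d_J>1-2\varepsilon\}$ and $\{d_J\in E\}$. These sets are at distance at least $\varepsilon$. By \eqref{c2} and the inequality $|a-a'|^p\ge(A/A')\,|a|^p-c\,|a'|^p$, we get
\[
[v]^p\ge A\int_{\{d_J>1-2\varepsilon\}}|v|^p\,dt-M\int_{\{1/2\le d_J\le t_1\}}|v|^p\,dt,\qquad v\in C_0^\infty(J),
\]
where $M>0$ depends on $p$, but not on $r$. Let $V=A$ on $[1-\varepsilon,1]$, $V=-M$ on $[1/2,t_1]$ and $V=0$ on $(0,1/2-\varepsilon]\cup[t_1+\varepsilon,1-2\varepsilon]$, with affine interpolation elsewhere. Then $V$ satisfies (b).

Let $B=\{|x|\le\varepsilon\}$. By \eqref{c1}, we can choose $u\in C_0^\infty(\{d_K\notin E_\varepsilon\})$, independent of $p$, such that $0\le u\le1$, $\{u=1\}=B$ and
\[
2\int_B\int_{\{u=0\}}\frac{dy\,dx}{|x-y|^{2+\alpha}}<C_{2,\alpha}\,A\,|B|.
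\]
By dominated convergence, the left-hand side is the limit of $[u]^p$, as $p\to\infty$ with $sp=\alpha$. On the other hand, $V(d_K)\ge0$ on the support of $u$ and $V(d_K)=A$ on $B$. Thus $\int_KV(d_K)\,u^p\,dx\ge A\,|B|$, and \eqref{VN} fails for large $p$.
\end{proof}

\section{Some consequences}\label{sec:5}

We begin with the literal counterpart of \eqref{AW}. We set
\[
\lambda_{s,p}(\mu)=\inf\left\{[v]^p-\mu\int_I\frac{|v|^p}{d_I^{sp}}\,dt:\ v\in C_0^\infty(I),\ \|v\|_{L^p}=1\right\},
\]
so that $2^{-sp}\,\nu_{s,p}(\mu)\le\lambda_{s,p}(\mu)\le\nu_{s,p}(\mu)$ for $0<\mu\le\h$.

\begin{coro}[Fractional Avkhadiev--Wirths inequality]\label{coro:AW}
Assume that $p\le2$ or $sp\le1$, and let $0<\mu\le\h$. For every open convex set $K\subset\R^N$ with finite inradius, we have
\[
C_{N,sp}\int_K\left(\frac{\mu}{d_K^{sp}}+\frac{\lambda_{s,p}(\mu)}{R_K^{sp}}\right)|u|^p\,dx\le[u]^p,\qquad u\in C_0^\infty(K).
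\]
For the remaining exponents, this holds with $2^{-sp}\,\lambda_{s,p}(\mu)$ in place of $\lambda_{s,p}(\mu)$. For all exponents, it fails on slabs with any constant larger than $\lambda_{s,p}(\mu)$.
\end{coro}

\begin{proof}
The last two assertions follow from Theorem \ref{teo:main} and Lemma \ref{lm:slab}. Let $\lambda=\lambda_{s,p}(\mu)\ge0$. By scaling, \eqref{V1} holds on $(0,2r)$ with the weight $\mu\,t^{-\alpha}+\lambda\,r^{-\alpha}$. Hence the case $p\le2$ follows from Theorem \ref{teo:weights}.

Let $\alpha\le1$, and let $P$ be a polytope with $R_P=1$. We apply the same one-dimensional inequality on every chord. By \eqref{lines} and \eqref{dir1}, it suffices to show that
\begin{equation}\label{chord}
\frac12\int_{\Sp}\left(\frac{2}{\varrho_++\varrho_-}\right)^\alpha d\omega\ge C_{N,\alpha}.
\end{equation}
At a maximum point of $\delta$, the origin is a convex combination of the vectors $n_i$ for which $\ell_i=1$. Thus there are $\theta_i\ge0$ with $\sum\theta_i=1$ and $\sum\theta_i\,\ell_i\equiv1$. Let $x_\pm=x\pm\varrho_\pm\,\omega$. Since $\ell_i(x_\pm)\ge0$, we have
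\[
(\varrho_++\varrho_-)\sum_i\theta_i\,|\langle n_i,\omega\rangle|=\sum_i\theta_i\,|\ell_i(x_+)-\ell_i(x_-)|\le2.
\]
By concavity of $t\mapsto t^\alpha$, the integrand in \eqref{chord} is then at least $\sum\theta_i\,|\langle n_i,\omega\rangle|^\alpha$. This proves \eqref{chord}.
\end{proof}

Next, we add a remainder to the sharp inequality of \cite[Theorem 1.2]{LS}, where the seminorm is computed on $K$ only.

\begin{coro}
Let $1<p<\infty$ and $sp>1$. For every open convex set $K\subset\R^N$ with finite inradius and every $u\in C_0^\infty(K)$, we have
\[
C_{N,sp}\left(\Lambda_{s,p}-\frac{2}{sp}\right)\int_K\left(\frac{1}{d_K^{sp}}+\frac{1}{(2R_K-d_K)^{sp}}\right)|u|^p\,dx\le[u]^p_{W^{s,p}(K)}.
\]
\end{coro}

\begin{proof}
For a polytope $P$, we use \eqref{lines} with $\Omega=P$, then Lemma \ref{lm:twosides} rescaled on each chord, and finally \eqref{dir2}. For the general case, it is enough to observe that $[u]_{W^{s,p}(P_n)}\le[u]_{W^{s,p}(K)}$.
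\end{proof}

Finally, for $p=2$ there is an explicit optimal weight. Moreover, the inradius can be replaced by the local quantity
\[
r_K(x)=\sup\big\{d_K(y):\ d_K(y)=d_K(x)+|x-y|\big\}\le R_K,\qquad x\in K,
\]
which may be finite even when $R_K$ is not.

\begin{coro}
Let $p=2$ and $0<s<1$. For every open convex set $K\subsetneq\R^N$, we have
\[
C_{N,2s}\,\Lambda_{s,2}\int_K\left(\frac{1}{d_K}+\frac{1}{2r_K-d_K}\right)^{2s}|u|^2\,dx\le[u]^2,\qquad u\in C_0^\infty(K).
\]
If $K$ is a slab, no nontrivial continuous nonnegative function of $d_K$ can be added to the weight.
\end{coro}

\begin{proof}
For a polytope $P$, we combine Proposition \ref{prop:slice} with \eqref{p2a}, rescaled on $(0,2r(z))$. We then use that $r(z)\le r_P(z+t\,n_i)$ for $0<t<r(z)$.

The general case follows from Fatou's Lemma, once we know that $\limsup_nr_{P_n}(x)\le r_K(x)$. Suppose that $d_K(x)\le\varrho<r_{P_n}(x)$ for infinitely many $n$. The function $d_{P_n}$ has slope $1$ on the segment joining $x$ to any competitor $y$. Thus there are points $y_n$ with $\varrho=d_{P_n}(y_n)=d_{P_n}(x)+|x-y_n|$. Any limit point of this bounded sequence shows that $\varrho\le r_K(x)$.

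The last assertion follows from Lemmas \ref{lm:slab} and \ref{lm:p2}.
\end{proof}

\appendix

\section{Some one-dimensional inequalities}

\begin{lm}\label{lm:ratio}
Let $0\le\sigma<1$ and $\kappa_\sigma(t)=(t-\sigma)^{-\alpha}+(2-\sigma-t)^{-\alpha}$. Then $\kappa_\sigma/\kappa$ is non-increasing on $(\sigma,1)$.
\end{lm}

\begin{proof}
The power series of $f(z)=(1-z)^{-\alpha}+(1+z)^{-\alpha}$ has nonnegative coefficients. Hence $y\mapsto\log f(e^y)$ is convex for $y<0$. It follows that $f(z/(1-\sigma))/f(z)$ is non-decreasing for $0<z<1-\sigma$. For $z=1-t$, this quotient equals $(1-\sigma)^\alpha\,\kappa_\sigma(t)/\kappa(t)$.
\end{proof}

The next inequality is known when the weight is only one of the two terms of $\kappa$, by an argument of Frank and Seiringer, see \cite[Theorem 2.5]{LS}. We get both terms at once, since each of them uses only the increments of one sign.

\begin{lm}\label{lm:twosides}
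Let $\alpha=sp>1$. There is $c=c(s,p)>0$ such that
\[
[v]^p_{W^{s,p}(I)}\ge\left(\Lambda_{s,p}-\frac2\alpha\right)\int_I\kappa\,|v|^p\,dt+c\int_I|v|^p\,dt,\qquad v\in\Lip(I).
\]
\end{lm}

\begin{proof}
We can suppose that $v\ge0$. We have $[v]^p_{W^{s,p}(I)}=\mathcal I(v)+\mathcal I(v(2-\cdot))$, where
\[
\mathcal I(v)=2\iint_{\{0<t'<t<2\}}\frac{(v(t)-v(t'))_+^p}{(t-t')^{1+\alpha}}\,dt\,dt'=2\int_0^1\left(\int_0^2\frac{(v(t)-v(zt))_+^p}{t^\alpha}\,dt\right)\frac{dz}{(1-z)^{1+\alpha}}.
\]
For $a,b\ge0$ and $0<\tau<1$, convexity gives
\[
b^p\le\big(a+(b-a)_+\big)^p\le\tau^{1-p}\,a^p+(1-\tau)^{1-p}\,(b-a)_+^p.
\]
We use this with $\tau=z^{(\alpha-1)/p}$, so that $\tau^{1-p}\,z^{\alpha-1}=\tau$. We obtain
\[
\begin{split}
\int_0^2\frac{(v(t)-v(zt))_+^p}{t^\alpha}\,dt&\ge(1-\tau)^{p-1}\left(\int_0^2\frac{v^p}{t^\alpha}\,dt-\tau\int_0^{2z}\frac{v^p}{t^\alpha}\,dt\right)\\
&=(1-\tau)^p\int_0^2\frac{v^p}{t^\alpha}\,dt+\tau\,(1-\tau)^{p-1}\int_{2z}^2\frac{v^p}{t^\alpha}\,dt.
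\end{split}
\]
We integrate in $z$, keeping the last term only for $z<1/2$. This gives
\[
\mathcal I(v)\ge\left(\Lambda_{s,p}-\frac2\alpha\right)\int_0^2\frac{v^p}{t^\alpha}\,dt+c\int_1^2v^p\,dt.
\]
We conclude by adding the same estimate for $v(2-\cdot)$.
\end{proof}

Inequality \eqref{p2a} below is known, see \cite[Section 2]{LS} and \cite[Section 6]{BBZ}. We go through its proof because we need the remainder.

\begin{lm}\label{lm:p2}
Let $p=2$ and $\alpha=2s$. There is $c=c(s)>0$ such that for every $v\in C_0^\infty((0,1))$
\begin{align}
[v]^2&\ge\Lambda_{s,2}\int_0^1\left(\frac1t+\frac1{1-t}\right)^\alpha v^2\,dt,\label{p2a}\\
[v]^2&\ge\Lambda_{s,2}\int_0^1\frac{v^2}{\min\{t,1-t\}^\alpha}\,dt+c\int_0^1v^2\,dt.\label{p2b}
\end{align}
No nontrivial continuous nonnegative function can be added to the weight in \eqref{p2a}.
\end{lm}

\begin{proof}
Let $\beta=(\alpha-1)/2$. We define $g\in C_0^\infty((0,\infty))$ and $f\in C_0^\infty(\R)$ by
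\[
g(x)=(1+x)^{\alpha-1}\,v\Big(\frac1{1+x}\Big)=x^\beta f(\log x).
\]
The seminorm is invariant under the Kelvin transform $v\mapsto|x|^{\alpha-1}v(1/x)$, see \cite[Lemma 2.2]{LS}, whose proof is valid for $0<\alpha<2$. Hence $[v]=[g]$. With $L^2(\R)$ norms and $f^z=f(\cdot+\log z)$, the change of variable of the previous proof gives
\[
[g]^2=\frac2\alpha\,\|f\|^2+2\int_0^1\frac{\|f-z^\beta f^z\|^2}{(1-z)^{1+\alpha}}\,dz.
\]
Since $\|f-z^\beta f^z\|^2=(1-z^\beta)^2\,\|f\|^2+z^\beta\,\|f-f^z\|^2$, we obtain
\[
[v]^2=\Lambda_{s,2}\,\|f\|^2+\mathcal R(f),\qquad\mathcal R(f)=2\int_0^1\frac{z^\beta\,\|f-f^z\|^2}{(1-z)^{1+\alpha}}\,dz.
\]
Under the substitution $t=1/(1+e^y)$, the measure $f^2\,dy$ becomes $(t(1-t))^{-\alpha}\,v^2\,dt$. This proves \eqref{p2a}.

Take $f_n=\chi(\cdot/n)$, with $\chi\in C_0^\infty(\R)$ and $\chi(0)=1$. Then $f_n\to1$ pointwise, while $\mathcal R(f_n)\le C\,\|f_n'\|^2\to0$. By Fatou's Lemma, the weight in \eqref{p2a} cannot be increased.

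As for \eqref{p2b}, we have
\[
\mathcal D:=[v]^2-\Lambda_{s,2}\int_0^1\frac{v^2\,dt}{\min\{t,1-t\}^\alpha}=\mathcal R(f)+\Lambda_{s,2}\int_\R\big(1-\max\{t,1-t\}^\alpha\big)\,f^2\,dy.
\]
Thus $\int_0^1f^2\,dy\le C\,\mathcal D$, and there is $h\in(1/2,1)$ with $\|f-f(\cdot-h)\|^2\le C\,\mathcal D$. Here and below, $C$ depends only on $s$. By the triangle inequality,
\[
\int_{nh}^{(n+1)h}f^2\,dy\le C\,(1+|n|)^2\,\mathcal D,\qquad n\in\mathbb Z.
\]
Since $t(1-t)\le e^{-|y|}$, summing over $n$ gives $\int_0^1v^2\,dt\le\int_\R e^{-\alpha|y|}f^2\,dy\le C\,\mathcal D$.
\end{proof}

\end{document}
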